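\documentclass{amsproc}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Su}{\mathfrak{S}}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[Parallel twistor-free torsion: short proofs]{Short proofs for Lorentzian connections with parallel twistor-free torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ernst and Galaev classified the Lorentzian manifolds carrying a metric connection with parallel twistor-free torsion and non-zero vectorial component. From the classification they deduced that these manifolds are space-like, time-like and light-like incomplete. We prove the incompleteness in a few lines, without any classification and in every indefinite signature. We also prove the classification directly, without the structure theory of connections with parallel skew-symmetric torsion.
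\end{abstract}

\maketitle

\section{Introduction}

A metric connection is called twistor-free if its torsion is built from a vector field $\xi$ and a 3-form $S$. Suppose that the torsion is parallel and $\xi\neq0$. Moroianu and Pilca \cite{MP} showed that a complete simply connected Riemannian manifold with such a connection is a warped product over a line, and they classified the fibres. For the narrower class of homogeneous structures, the Lorentzian problem was treated by Gadea and Oubi\~na \cite{GO97}, Montesinos Amilibia \cite{MA01} and Meessen \cite{Meessen}.

The general Lorentzian problem was solved by Ernst and Galaev \cite{EG23}. Their first main result says that the metric is geodesically incomplete in each of the three causal types. They obtain it case by case from their structure theorems. For isotropic $\xi$, these theorems depend on the earlier study \cite{EG22} of holonomy-invariant 3-forms, with separate cases according to the dimension of the weakly irreducible factor of the holonomy representation.

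\emph{In the present paper we prove the incompleteness theorem directly from the equation $\nabla\xi=0$} (Theorem \ref{ThCompl}). The form $S$ drops out of the derivative of $g(\dot\gamma,\xi)$ along a geodesic $\gamma$, which leaves a Riccati equation. In indefinite signature its initial value can be made arbitrarily negative, whatever the causal type of $\gamma$, and the solution then blows up. The whole proof is Section \ref{SecCompl}.

Since this argument bypasses the classification, we give separate short proofs of the other results of \cite{EG23} (Theorems \ref{ThNonis}--\ref{ThNondeg}). The identities $d^2=0$ and $\delta^2=0$ give $S(\xi)=0$, apart from one three-dimensional case. The quadratic form $X\mapsto\langle S(X),S(X)\rangle$ provides a canonical parallel splitting of the tangent bundle, and the pair symmetry of one curvature tensor shows that $S$ respects it. These steps replace the holonomy case analysis. No result of \cite{EG22,EG23,MP} is used in the proofs.

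Let us indicate which ideas are borrowed. The Riccati equation already occurs in \cite{EG23}, where it is derived in two of the cases with the help of structure results. What we add is that it holds a priori, and that one choice of initial value settles all cases. A similar blow-up argument, for conformal changes preserving the Ricci tensor, appears in \cite{Laf}. The use of $d^2\xi^\flat=0$ and the conformal change of the metric come from \cite{MP}; see also \cite{AK,EG23}. The idea of letting a mixed curvature endomorphism act on $S$ is taken from \cite[Lemma 3]{EG23}. Splitting a 3-form by means of its stabilizer is done in the Riemannian case in \cite{MS}. At a single point, Theorem \ref{ThSkew} corresponds to Medina's description of Lorentzian Lie algebras \cite{Med}, which we do not use.

\section{Preliminaries}\label{SecPrel}

Manifolds are connected, and $m=\dim M\geq2$. We keep the conventions of \cite{EG23}. Forms, multivectors and skew-symmetric endomorphisms are identified by means of $g$, so that
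$$(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X,\qquad S(X,Y,Z)=g(S(X,Y),Z)=g(S(X)Y,Z).$$
A dot denotes the action of an endomorphism on tensors as a derivation. The scalar product of 2-forms is normalized by $\langle B,X\wedge Y\rangle=B(X,Y)$.

Let $\nabla^g$ be the Levi-Civita connection. The twistor-free connection with vectorial component $\xi$ and skew-symmetric component $S$ is
\begin{equation}\label{conn}
\nabla_X=\nabla^g_X+A(X),\qquad A(X)=X\wedge\xi+\tfrac12S(X).
\end{equation}
We write $\theta=\xi^\flat$ and $\kappa=g(\xi,\xi)$. The torsion of $\nabla$ is
$$T(X,Y)=\theta(X)Y-\theta(Y)X+S(X,Y).$$
The condition $\nabla T=0$ means that $\nabla\xi=0$ and $\nabla S=0$. If $\nabla\xi=0$, then $\kappa$ is constant and \eqref{conn} gives
\begin{equation}\label{dxi}
\nabla^g_X\xi=\kappa X-\theta(X)\xi-\tfrac12S(X,\xi).
\end{equation}

For a 3-form $\tau$ let $\sigma_\tau(X,Y,Z)=\Su\,\tau(\tau(X,Y),Z)$, where $\Su$ is the cyclic sum. The equation $\sigma_\tau=0$ is the Jacobi identity for the bracket $\tau(X,Y)$, so it is equivalent to $\tau(X)\cdot\tau=0$ for all $X$. It is preserved when $\tau$ or $g$ is rescaled. A sum of 3-forms on orthogonal non-degenerate subspaces satisfies it if and only if each summand does.

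Isotropic vectors are non-zero by convention. Let $p$ be isotropic and $\tau=p\wedge\omega$ with $\omega\in\wedge^2p^\bot$. The endomorphism $X\wedge p$ maps $Y\in p^\bot$ to $g(X,Y)p$, and $\tau(X)=g(p,X)\omega-p\wedge\omega X$. Hence
\begin{equation}\label{pomega}
(X\wedge p)p=g(X,p)p,\qquad (X\wedge p)\cdot\tau=g(X,p)\tau,\qquad \tau(p)=0,\qquad \sigma_\tau=0.
\end{equation}
The form $\tau$ determines, and is determined by, the image of $\omega$ in $\wedge^2(p^\bot/\Real p)$. If $p$ is a parallel vector field, then $\tau$ is parallel if and only if this 2-form on the \emph{screen bundle} $p^\bot/\Real p$ is parallel.

We use the local de Rham--Wu theorem \cite{Wu} in the following form. Two complementary, orthogonal, $\nabla^g$-parallel distributions are locally the tangent distributions of the factors of a product. On any product of connected manifolds whose factors have this property, $g$ is a product metric. For Theorem \ref{ThSkew} only, we also need the theorem of Di Scala and Olmos \cite{DO}: a connected Lie subgroup of $SO_0(1,n)$ acting irreducibly on $\Real^{1,n}$ equals $SO_0(1,n)$.

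\section{Main Results}

In Lorentzian signature, Theorems \ref{ThCompl}--\ref{ThNondeg} below are Theorems 3--8 of \cite{EG23}. The first one is stated here under weaker hypotheses. A metric is called \emph{$\eta$-complete}, where $\eta\in\{1,-1,0\}$, if every geodesic with $g(\dot\gamma,\dot\gamma)=\eta$ extends to all of $\Real$.

\begin{theorem}\label{ThCompl}
Let $g$ be an indefinite metric on $M$, and let the connection \eqref{conn} satisfy $\nabla\xi=0$ with $\xi\neq0$. Then for each $\eta\in\{1,-1,0\}$, an incomplete geodesic of $g$ with $g(\dot\gamma,\dot\gamma)=\eta$ starts at every point. In particular, a Lorentzian manifold with parallel twistor-free torsion and non-zero vectorial component is not $\eta$-complete for any $\eta\in\{1,-1,0\}$.
\end{theorem}

The next two theorems describe the case of non-isotropic $\xi$ and the fibres that occur in it.

\begin{theorem}\label{ThNonis}
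For a simply connected Lorentzian manifold $(M,g)$ and $\varepsilon=\pm1$, the following are equivalent:
\begin{itemize}
\item[1.] there is a connection \eqref{conn} with $\nabla T=0$ such that $\xi$ is complete and $\varepsilon g(\xi,\xi)>0$;
\item[2.] $(M,g)$ is homothetic to $(\Real\times N,\ \varepsilon(dt)^2+e^{2\varepsilon t}g_N)$, where $g_N$ is Lorentzian for $\varepsilon=1$ and Riemannian for $\varepsilon=-1$, and $N$ carries a parallel 3-form $\tau$ with $\sigma_\tau=0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{ThSkew}
Let $\tau$ be a parallel 3-form with $\sigma_\tau=0$ on a Lorentzian manifold $(N,g)$. Locally, $(N,g,\tau)$ is the product of a Riemannian manifold with such a form (possibly a point) and a Lorentzian manifold $(N_0,g_0,\tau_0)$ of one of the following types:
\begin{itemize}
\item[1.] $\dim N_0=3$ and $\tau_0$ is a constant multiple of the volume form;
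\item[2.] $\dim N_0\geq4$ and $\tau_0=p^\flat\wedge\omega$, where $p$ is a parallel isotropic vector field and $\omega$ is a parallel 2-form on its screen bundle;
\item[3.] $\tau_0=0$ (here $N_0$ may be a time-like line).
\end{itemize}
\end{theorem}

The Riemannian factors are listed in \cite{MP} and, in the local setting, in \cite[Theorems A and B]{MS}.

Now let $\xi$ be isotropic. The form $S$ is called \emph{degenerate} if $\|S\|_g=0$. By \emph{null data} we mean a Lorentzian manifold $(M_0,g_0)$ together with a parallel isotropic vector field $p_0$, a function $\varphi$ with $p_0^\flat=de^\varphi$, and a form $\tau_0=p_0^\flat\wedge\omega$, where $\omega$ is a parallel 2-form on the screen bundle.

\begin{theorem}\label{ThDeg}
For any null data, the pair $\xi=e^{-\varphi}p_0$, $S=e^{-\varphi}\tau_0$ defines a connection \eqref{conn} on $(M_0,g_0)$ with $\nabla T=0$. On a simply connected Lorentzian manifold, every connection \eqref{conn} with $\nabla T=0$, isotropic $\xi$ and degenerate $S$ is globally of this form.
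\end{theorem}

\begin{theorem}\label{ThDim3}
On a Lorentzian 3-manifold, an isotropic vector field $\xi$ and a non-degenerate 3-form $S$ define a connection \eqref{conn} with $\nabla T=0$ if and only if $M$ is orientable, $S=a\Vol_g$ for a constant $a\neq0$, and
\begin{equation}\label{eq3}
\nabla^g_X\xi=-g(X,\xi)\xi-\tfrac12S(X,\xi)\quad\text{for all }X.
\end{equation}
Such a manifold is a Kundt space, that is, $\xi$ is geodesic, $\nabla^g\xi$ is trace-free, and its symmetric and skew-symmetric parts have zero norm. The local solutions are
$$g=2\,dv\,du+2av\,dx\,du+(dx)^2+\big(C(x,u)-2ve^{-ax}\big)(du)^2,\qquad \xi=e^{-ax}\partial_v,$$
with an arbitrary function $C$.
\end{theorem}

\begin{theorem}\label{ThNondeg}
Take null data and a Riemannian manifold $(N,g_N)$ with a parallel 3-form $\tau_N\neq0$ such that $\sigma_{\tau_N}=0$. On $M=M_0\times N$ put
$$g=g_0+e^{2\varphi}g_N,\qquad \xi=e^{-\varphi}p_0,\qquad S=e^{-\varphi}\tau_0+e^{3\varphi}\tau_N.$$
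Then the connection \eqref{conn} has $\nabla T=0$, isotropic $\xi$ and non-degenerate $S$. On a Lorentzian manifold of dimension other than 3, every connection \eqref{conn} with these three properties is locally of this form.
\end{theorem}

\section{Proof of Theorem \ref{ThCompl}}\label{SecCompl}

Let $\gamma$ be a geodesic of $g$ with $g(\dot\gamma,\dot\gamma)=\eta$, and put $\alpha=g(\dot\gamma,\xi)$. Since $S(\dot\gamma,\xi,\dot\gamma)=0$, equation \eqref{dxi} gives
$$\dot\alpha=g(\dot\gamma,\nabla^g_{\dot\gamma}\xi)=\kappa\eta-\alpha^2.$$
Fix $x\in M$. The isotropic vectors span $T_xM$ and $\xi_x\neq0$, so there are isotropic vectors $\ell,\ell'\in T_xM$ with $g(\ell,\xi)=-1$ and $g(\ell,\ell')=1$. The vector $v=r\ell+\frac{\eta}{2r}\ell'$ satisfies $g(v,v)=\eta$, and $g(v,\xi)\to-\infty$ as $r\to\infty$. We may therefore choose $\dot\gamma(0)=v$ so that $\alpha(0)=-c$ with $c>\sqrt{2|\kappa|}$.

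Whenever $\alpha\leq-c$, we have $\dot\alpha\leq-\alpha^2/2<0$. Hence $\alpha\leq-c$ and $\frac{d}{dt}(1/\alpha)\geq\frac12$ for all $t\geq0$ in the domain of $\gamma$. For these $t$,
$$0>\frac1{\alpha(t)}\geq-\frac1c+\frac t2.$$
Thus $\gamma$ is not defined at $t=2/c$. \qed

\section{Proof of Theorems \ref{ThNonis}, \ref{ThDeg} and \ref{ThNondeg}}

We call the connection \eqref{conn} \emph{exceptional} if $m=3$, $\xi$ is isotropic and $S\neq0$. This is the case of Theorem \ref{ThDim3}.

\begin{lem}\label{LemClosed}
Let $g$ be Lorentzian, $\nabla T=0$ and $\xi\neq0$. If $\nabla$ is not exceptional, then $S(\xi)=0$ and $d\theta=0$.
\end{lem}

\begin{proof}
Put $\Omega=S(\xi)$. This 2-form is $\nabla$-parallel and satisfies $\Omega\xi=0$. By \eqref{dxi}, $d\theta=\Omega$. Hence
$$0=d\Omega(X,Y,Z)=\Su\,\Omega(T(X,Y),Z).$$
Take $X=\xi$. Since $T(\xi,Y)=\kappa Y-\theta(Y)\xi+\Omega Y$ and $\Omega^2$ is symmetric, we obtain $2\kappa\Omega=0$. It remains to consider the case $\kappa=0$, $m\neq3$.

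Let $e_i$ and $e^i$ be $g$-dual bases, and let $\dv\beta=\sum_i(\nabla^g_{e_i}\beta)(e^i,\dots)$. This is the codifferential up to sign, so $\dv\dv=0$. If $\nabla\beta=0$, then
$$(\nabla^g_X\beta)(Y_1,\dots,Y_k)=\sum_j\beta(Y_1,\dots,A(X)Y_j,\dots,Y_k).$$
From $A(X)Y=g(X,Y)\xi-\theta(Y)X+\frac12S(X,Y)$ we get, for any 2-form $B$,
$$\sum_iA(e_i)e^i=(m-1)\xi,\qquad \sum_iB(e^i,A(e_i)Y)=-B(\xi,Y)-\langle B,S(Y)\rangle.$$
Apply this with $B=S(Z)$, $B=S(Y)$ and $B=\Omega$. In the first line below, the two terms $\langle S(Y),S(Z)\rangle$ have cancelled:
\begin{align*}
(\dv S)(Y,Z)&=(m-1)\Omega(Y,Z)-S(Z,\xi,Y)+S(Y,\xi,Z)=(m-3)\Omega(Y,Z),\\
(\dv\Omega)(Y)&=-\langle\Omega,S(Y)\rangle.
\end{align*}
As $m\neq3$, it follows that $\langle\Omega,S(Y)\rangle=0$ for all $Y$.

Choose an isotropic vector $q$ with $g(\xi,q)=1$, and let $W=\{\xi,q\}^\bot$, a Euclidean space. Since $\Omega\xi=0$, we can write $\Omega=\xi\wedge e+\Omega_W$ with $e\in W$ and $\Omega_W\in\wedge^2W$. The choice $Y=\xi$ gives $\langle\Omega_W,\Omega_W\rangle=0$, so $\Omega=\xi\wedge e$. The choice $Y=q$ then gives
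$$0=S(q,\xi,e)=-\Omega(q,e)=-g(e,e).$$
Thus $\Omega=0$.
\end{proof}

Suppose that $\theta=d\varphi$, and put $h=e^{-2\varphi}g$. The usual formula for a conformal change reads $\nabla^h_X=\nabla^g_X+X\wedge\xi-\theta(X)\id$, that is,
\begin{equation}\label{conf}
\nabla^h_X=\nabla_X-\theta(X)\id-\tfrac12S(X).
\end{equation}

\begin{lem}\label{LemConf}
Suppose that $\theta=d\varphi$, $S(\xi)=0$ and $\sigma_S=0$. Then $\nabla T=0$ if and only if the differential forms $e^{-\varphi}\theta$ and $e^{-3\varphi}S$ are $\nabla^h$-parallel.
\end{lem}

\begin{proof}
The endomorphism $S(X)$ annihilates $\theta$ and $S$, and $\id$ acts on $k$-forms as $-k$. So \eqref{conf} gives $\nabla^h(e^{-k\varphi}\beta)=e^{-k\varphi}\nabla\beta$ for $(\beta,k)=(\theta,1)$ and $(S,3)$.
\end{proof}

The next lemma is linear algebra.

\begin{lem}\label{LemAlg}
Let $S$ be a 3-form on a Minkowski space and $p$ an isotropic vector with $S(p)=0$. Define
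$$g(KX,Y)=\langle S(X),S(Y)\rangle,\qquad E=K(p^\bot),\qquad L=E^\bot.$$
Then $E$ is Euclidean and $p\in L$. If $q\in L$ is isotropic, $g(p,q)=1$ and $W=\{p,q\}^\bot$, then
$$S=p\wedge\omega+S_E,\qquad \omega\in\wedge^2W,\quad S_E\in\wedge^3E,$$
and $S_E(U)\neq0$ for all non-zero $U\in E$.
\end{lem}

\begin{proof}
First let $q$ be any isotropic vector with $g(p,q)=1$, and let $W=\{p,q\}^\bot$. Since $S(p)=0$, we have $S=p\wedge\omega+S_W$ with $\omega\in\wedge^2W$ and $S_W\in\wedge^3W$. For $X\in p^\bot$ it holds that $S(X)=S_W(X)-p\wedge\omega X$. The last term is orthogonal to $\wedge^2p^\bot$, which contains every $S(Y)$. Consequently, for $X\in p^\bot$,
\begin{equation}\label{eqK}
g(KX,Y)=\langle S_W(X),S(Y)\rangle,\quad\text{which equals }\langle S_W(X),S_W(Y)\rangle\text{ if }Y\in p^\bot.
\end{equation}
In particular $E\subset p^\bot$. If $X\in p^\bot$ and $KX\in\Real p$, then $g(KX,X)=0$. By \eqref{eqK}, $S_W(X)=0$, and hence $KX=0$. Thus $p\notin E$, and so $E$ is Euclidean.

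Now choose $q\in L$, so that $E\subset W$. By \eqref{eqK}, a vector $Y\in W$ is orthogonal to $E$ if and only if $S_W(Y)=0$. Therefore $S_W$ belongs to $\wedge^3E$ and has no kernel in $E$.
\end{proof}

\begin{lem}\label{LemSplit}
Under the assumptions of Lemma \ref{LemClosed}, let $\nabla$ be non-exceptional. Put $L=\Real\xi$, $E=\xi^\bot$ if $\kappa\neq0$, and take $L,E$ from Lemma \ref{LemAlg} with $p=\xi$ if $\kappa=0$. Then
$$S=S_L+S_E,\qquad S_L\in\wedge^3L,\quad S_E\in\wedge^3E,\qquad\sigma_S=0.$$
If $\kappa=0$, then $S_L=\xi\wedge\omega$ with $\omega\in\wedge^2(L\cap\xi^\bot)$. If locally $\theta=d\varphi$, then $L$ and $E$ are parallel for the metric $h=e^{-2\varphi}g$.
\end{lem}

\begin{proof}
The distributions $L$ and $E$ are defined by $g$, $\xi$ and $S$, so they are $\nabla$-parallel. Hence every curvature endomorphism $R(X,Y)$ of $\nabla$ preserves $L$ and $E$ and annihilates $S$.

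By Lemma \ref{LemClosed}, locally $\theta=d\varphi$. Write \eqref{conf} as $\nabla^h=\nabla+B$. Since $\nabla B=0$, we have
$$R^h(X,Y)=R(X,Y)+B(T(X,Y))+[B(X),B(Y)].$$
As $\theta(T(X,Y))=0$, this becomes
$$2R^h(X,Y)=2R(X,Y)-\theta(X)S(Y)+\theta(Y)S(X)-S(S(X,Y))+\tfrac12[S(X),S(Y)].$$
Apply both sides to $Z$ and take the $g$-product with $V$. The left-hand side is symmetric under $(X,Y)\leftrightarrow(Z,V)$. So are the last two terms, which give
$$-g(S(X,Y),S(Z,V))+\tfrac12g(S(X,Z),S(Y,V))-\tfrac12g(S(Y,Z),S(X,V)).$$
The same symmetry therefore holds for
$$2g(R(X,Y)Z,V)-\theta(X)S(Y,Z,V)+\theta(Y)S(X,Z,V).$$
Take $X\in L$ and $Y=U\in E$. Then $\theta(U)=0$ and $g(R(Z,V)X,U)=0$, and we obtain
\begin{equation}\label{key}
2R(X,U)=\theta(X)S(U)-\xi\wedge S(X,U).
\end{equation}

Let $\kappa\neq0$. Then $S\in\wedge^3E$ by Lemma \ref{LemClosed}, and \eqref{key} gives $2R(\xi,U)=\kappa S(U)$. Hence $S(U)\cdot S=0$ for all $U\in E$, that is, $\sigma_S=0$.

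Let $\kappa=0$. In the notation of Lemma \ref{LemAlg}, put $W_0=W\cap L$, so that $W=W_0\oplus E$. For $X=q$, equation \eqref{key} reads
$$2R(q,U)=S_E(U)-2\,\xi\wedge\omega U.$$
This endomorphism preserves $L$ and sends $q$ to $-2\omega U$. Thus $\omega E\subset W_0$. It follows that $\xi\wedge\omega U$ vanishes on $E$, and so, by \eqref{pomega}, it annihilates $S$. Consequently
$$0=S_E(U)\cdot S=\xi\wedge[S_E(U),\omega]+S_E(U)\cdot S_E,$$
and both summands vanish. The second one gives $\sigma_{S_E}=0$. The first one gives $S_E(U)\omega X=\omega S_E(U)X=0$ for all $X\in W_0$ and $U\in E$. Since $S_E$ has no kernel in $E$, this means $\omega W_0\subset W_0$. By skew-symmetry $\omega E\subset E$, and therefore $\omega E=0$. Thus $S_L=\xi\wedge\omega\in\wedge^3L$, and $\sigma_S=0$ by \eqref{pomega}.

In both cases $S(X)$ preserves $L$ and $E$, so these are $\nabla^h$-parallel by \eqref{conf}.
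\end{proof}

{\bf Proof of Theorem \ref{ThNonis}.}
Assume 1, and rescale $g$ by a constant so that $\kappa=\varepsilon$. By Lemma \ref{LemClosed}, $\theta=d\varphi$ with $\varphi=\varepsilon t$ for a function $t$ on $M$, and $\xi(t)=1$. Let $N=t^{-1}(0)$. The flow $\Phi$ of $\xi$ is a diffeomorphism $\Real\times N\to M$, with inverse $x\mapsto(t(x),\Phi_{-t(x)}x)$. The factors are tangent to $L$ and $E$. By Lemma \ref{LemSplit}, $h$ is a product metric,
$$h=\varepsilon e^{-2\varepsilon t}(dt)^2+g_N,$$
so $g$ has the required form. By Lemmas \ref{LemSplit} and \ref{LemConf}, $\tau=e^{-3\varphi}S$ is a $\nabla^h$-parallel section of $\wedge^3E$ with $\sigma_\tau=0$. Hence it is a parallel form on $N$.

Assume 2, and put $\varphi=\varepsilon t$, $\xi=\partial_t$ and $S=e^{3\varphi}\tau$. With $s=e^{-\varphi}$ we have $h=\varepsilon(ds)^2+g_N$. The forms $e^{-\varphi}\theta=-ds$ and $\tau$ are $\nabla^h$-parallel, so $\nabla T=0$ by Lemma \ref{LemConf}. \qed

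\medskip

{\bf Proof of Theorem \ref{ThDeg}.}
Suppose that $M$ is simply connected, $\nabla T=0$, $\xi$ is isotropic and $S$ is degenerate. In dimension 3 a degenerate 3-form is zero, so $\nabla$ is not exceptional. By Lemmas \ref{LemClosed} and \ref{LemSplit}, $\theta=d\varphi$ and $\|S_E\|_g=\|S\|_g=0$. Since $E$ is Euclidean, $S=\xi\wedge\omega$.

Thus in both directions of the theorem $\xi$ is isotropic, $\theta=d\varphi$ and $S=\xi\wedge\omega$ with $\omega\in\wedge^2\xi^\bot$. By \eqref{conn} and \eqref{pomega}, for $\beta=\xi$ and $\beta=S$ we have
$$\nabla_X\beta=\nabla^g_X\beta+\theta(X)\beta=e^{-\varphi}\nabla^g_X(e^\varphi\beta).$$
So $\nabla T=0$ if and only if $p_0=e^\varphi\xi$ and $\tau_0=e^\varphi S=p_0\wedge\omega$ are $\nabla^g$-parallel. Finally, $\theta=d\varphi$ is the same as $p_0^\flat=de^\varphi$. Note that any primitive $\varphi$ of $\theta$ can be used. \qed

\medskip

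{\bf Proof of Theorem \ref{ThNondeg}.}
Suppose that $\nabla T=0$, $\xi$ is isotropic and $m\neq3$. By Lemmas \ref{LemClosed} and \ref{LemSplit}, locally $\theta=d\varphi$, $M=M_0\times N$ and $h=h_0+g_N$, where the simply connected factors $M_0$ and $N$ are tangent to $L$ and $E$. Since $\theta(E)=0$, $\varphi$ is a function on $M_0$. Put $g_0=e^{2\varphi}h_0$.

Thus in both directions of the theorem we have
$$g=g_0+e^{2\varphi}g_N,\quad \theta=d\varphi,\quad S=S_L+S_E,\quad S_L=\xi\wedge\omega,\quad S(\xi)=0,\quad\sigma_S=0,$$
and $h=e^{-2\varphi}g=h_0+g_N$ is a product metric. By Lemma \ref{LemConf}, $\nabla T=0$ if and only if
\begin{itemize}
\item[(a)] $e^{-\varphi}\theta$ and $e^{-3\varphi}S_L$ are parallel forms on $(M_0,h_0)$, and
\item[(b)] $\tau_N=e^{-3\varphi}S_E$ is a parallel form on $(N,g_N)$.
\end{itemize}
By Lemma \ref{LemConf} applied to $M_0$, condition (a) says that $\xi$ and $S_L$ define a connection with parallel torsion on $(M_0,g_0)$. By Theorem \ref{ThDeg}, this means that $p_0=e^\varphi\xi$, $\varphi$ and $\tau_0=e^\varphi S_L$ are null data. Finally, $\|S\|_g=\|S_E\|_g$, so $S$ is non-degenerate if and only if $\tau_N\neq0$. \qed

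\section{Proof of Theorem \ref{ThDim3}}

A non-zero 3-form on a 3-manifold is parallel for a metric connection if and only if it is a constant multiple of a volume form of $g$. The equation $\nabla\xi=0$ is \eqref{eq3}. This proves the first statement.

The skew-symmetric and symmetric parts of \eqref{eq3} are
\begin{equation}\label{parts}
d\theta=S(\xi)=a\,\theta\wedge e^\flat,\qquad \mathcal L_\xi g=-2\,\theta\otimes\theta,
\end{equation}
where $e$ is a suitable local unit vector field orthogonal to $\xi$. The Kundt conditions follow at once, since $\xi$ is isotropic.

As $\theta\wedge d\theta=0$, locally $\theta=e^{-ax}du$ for some functions $x$ and $u$. Then $d\theta=a\,\theta\wedge dx$, so $dx-e^\flat$ is a multiple of $\theta$. Thus $dx$ has unit length, is independent of $du$, and vanishes on $\xi$. Choose a function $v$ with $\xi(v)=e^{-ax}$. In the coordinates $v,x,u$ we have $\xi=e^{-ax}\partial_v$ and $g(\partial_v,\cdot)=du$. Since $dx$ has unit length, it follows that
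$$g=2\,dv\,du+2F\,dx\,du+(dx)^2+H(du)^2$$
for some functions $F$ and $H$. Conversely, every such pair $(g,\xi)$ satisfies the first equation of \eqref{parts} for a suitable orientation. Next,
$$\mathcal L_\xi g=e^{-ax}\big(2(\partial_vF-a)\,dx\,du+\partial_vH\,(du)^2\big).$$
So the second equation of \eqref{parts} is equivalent to
$$F=av+b(x,u),\qquad H=C(x,u)-2ve^{-ax}.$$
Replacing $v$ by $v+f(x,u)$, where $\partial_xf+af=b$, removes $b$ and otherwise only changes $C$. \qed

\section{Proof of Theorem \ref{ThSkew}}

We may assume that $N$ is simply connected. Fix $x\in N$, and let $G$ be the identity component of the stabilizer of $\tau_x$ in $O(T_xN)$. It contains the holonomy group of $g$. Since $\sigma_\tau=0$, its Lie algebra contains every $\tau(X)$.

Choose a $G$-invariant Lorentzian subspace $V\subset T_xN$ of least dimension, time-like lines being allowed. Every $\tau(X)$ preserves $V$, so $\tau_x\in\wedge^3V\oplus\wedge^3V^\bot$. By the de Rham--Wu theorem, $(N,g,\tau)$ is locally a product with factors tangent to $V$ and $V^\bot$. Let $(N_0,g_0,\tau_0)$ be the first factor. By minimality, $V$ has no proper non-zero $G$-invariant non-degenerate subspace.

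If $\tau_0=0$ or $\dim V\leq3$, the factor $N_0$ is of type 3 or 1. Otherwise $SO_0(V)$ does not preserve $\tau_0$. By the theorem of Di Scala and Olmos, $G$ then preserves a proper non-zero subspace of $V$. This subspace is degenerate, so $G$ preserves its radical, an isotropic line $\Real p$. Now $\tau_0(p)X=-\tau_0(X)p\in\Real p$ for all $X\in V$. A skew-symmetric endomorphism of rank at most one is zero, so $\tau_0(p)=0$.

Apply Lemma \ref{LemAlg} to $\tau_0$. The subspace $E\subset V$ is Euclidean and $G$-invariant, so $E=0$. Hence $\tau_0=p\wedge\omega$ with $\omega\neq0$, and
$$g(KX,Y)=\langle\omega,\omega\rangle\,g(p,X)\,g(p,Y).$$
The connected group $G$ preserves $K$, and therefore it fixes $p$. Thus $p$ extends to a parallel vector field. Since $\tau_0$ is parallel, $\omega$ extends to a parallel 2-form on the screen bundle, and $N_0$ is of type 2. \qed

\begin{thebibliography}{99}

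\bibitem{AK} I. Agricola, M. Kraus, Manifolds with vectorial torsion. arXiv:1509.08944.

\bibitem{DO} A.J. Di Scala, C. Olmos, The geometry of homogeneous submanifolds of hyperbolic space. Math. Z. 237 (2001), 199--209.

\bibitem{EG22} I. Ernst, A.S. Galaev, On Lorentzian connections with parallel skew torsion. Doc. Math. 27 (2022), 2333--2383.

\bibitem{EG23} I. Ernst, A.S. Galaev, Lorentzian connections with parallel twistor-free torsion. arXiv:2303.13288.

\bibitem{GO97} P.M. Gadea, J.A. Oubi\~na, Reductive homogeneous pseudo-Riemannian manifolds. Monatsh. Math. 124 (1997), 17--34.

\bibitem{Laf} J. Lafuente L\'opez, Ricci curvature and metric in causal spacetimes. arXiv:2603.02027.

\bibitem{Med} A. Medina, Groupes de Lie munis de m\'etriques biinvariantes. T\^ohoku Math. J. 37 (1985), 405--421.

\bibitem{Meessen} P. Meessen, Homogeneous Lorentzian spaces admitting a homogeneous structure of type $T_1\oplus T_3$. J. Geom. Phys. 56 (2006), 754--761.

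\bibitem{MA01} A. Montesinos Amilibia, Degenerate homogeneous structures of type $S_1$ on pseudo-Riemannian manifolds. Rocky Mountain J. Math. 31 (2001), 561--579.

\bibitem{MP} A. Moroianu, M. Pilca, Metric connections with parallel twistor-free torsion. Int. J. Math. 32 (2021), 2140011.

\bibitem{MS} A. Moroianu, P. Schwahn, Geometries with parallel, skew-symmetric and closed torsion. arXiv:2605.13227.

\bibitem{Wu} H. Wu, On the de Rham decomposition theorem. Illinois J. Math. 8 (1964), 291--311.

\end{thebibliography}

\end{document}
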